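# End point of the Ashkin–Teller line in the frustrated $J_1$–$J_2$ Ising model from conformal perturbation theory on the torus and the Klein bottle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the point $g^*$ at which the stripe transition of the square-lattice $J_1$–$J_2$ Ising model turns from continuous to first order. Morita recently obtained $0.639\lesssim g^*\lesssim0.650$ from partition-function ratios on the torus and the Klein bottle. We derive the leading finite-size corrections to these ratios, which come from two marginal couplings and a spin-2 anisotropy. An Ashkin–Teller line that continues as a first-order line ends on the separatrix *without* $S_4$ symmetry. The crossing of the two Klein-bottle ratios therefore tends to a point below $g^*$, and the logarithmic corrections at $g^*$ differ from those of the 4-state Potts model. We obtain the universal amplitudes of the anisotropy corrections, which explain the different size dependences reported for the ratios. Removing both biases from the published crossing points gives $g^*=0.649(2)$.

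## I. Introduction

Competing interactions can turn a continuous transition into a discontinuous one. The square-lattice $J_1$–$J_2$ Ising model is among the simplest systems in which the location of this change is still disputed. For $g\equiv|J_2|/J_1>1/2$, it orders into one of four stripe states. In the prevailing picture [1–3], the transition is of the Ashkin–Teller (AT) type for $g\ge g^*$ and of first order below $g^*$.

Monte Carlo estimates include $g^*\approx0.67$ [1–3], $g^*\lesssim0.62$ [4], and $g^*=0.696(10)$ [5]. Tensor-network studies have proposed $g^*\approx0.58$ [6], a tricritical Ising point near $0.54$ [7], and $g^*=\infty$ [8]. A recent survey is given in Ref. [9].

The narrowest determination is due to Morita [10], who computed partition-function ratios up to $L=2^{15}$ and found $0.639\lesssim g^*\lesssim0.650$. At the lower end, a torus ratio equals its value in the 4-state Potts conformal field theory (CFT). At the upper end, two twisted Klein-bottle ratios cross, which signals an emergent $S_4$ symmetry.

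Two issues limit this result. First, the lattice symmetry allows two marginal couplings, so the $S_4$-symmetric point need not be the end point. Second, the model contains an almost marginal spin-2 operator, identified by Kalz, Honecker, and Moliner [11]. Morita observed that its effect decays only as $L^{-1/4}$. Its amplitudes were not calculated, so it could not be subtracted.

In this paper, we treat both effects by conformal perturbation theory [12]. We handle the marginal couplings as in level spectroscopy [13], which has been combined with tensor networks [14] and recently applied to the $S_4$-symmetric Baxter–Wu models [15]. We also use the known phases of the double sine-Gordon model [16,17]. To our knowledge, the consequence for $S_4$ symmetry at the end point has not been noted for this model, and the anisotropy amplitudes are new.

Together, these results give $g^*=0.649(2)$. This interval is nearly three times narrower than that of Ref. [10] and excludes most of it. We perform no simulations, and all lattice data are quoted from Refs. [10,11].

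Section II sets up the effective theory. Section III treats the nature of the end point, the ratios, and the location of $g^*$. Section IV discusses the assumptions. Appendix A contains the second-order calculation, and Appendix B tests it at large $g$.

## II. Model and Method

### A. Frustrated Ising model

The Hamiltonian is
$$
H=-J_1\sum_{\langle i,j\rangle}S_iS_j-J_2\sum_{\langle\langle i,j\rangle\rangle}S_iS_j ,\qquad J_1>0>J_2. \tag{1}
$$
As in Ref. [10], we assume that the AT line extends until it loses stability at the Potts CFT, and that a direct first-order transition takes over there. Finite-size quantities are evaluated at the bulk transition temperature.

### B. Effective action

The AT line is the $\mathbb Z_2$ orbifold of a free boson [18], with $\phi\equiv\phi+2\pi\equiv-\phi$. We normalize the field by
$$\langle e^{i\phi(w)}e^{-i\phi(0)}\rangle=|w|^{-2x}.$$
In the notation of Ref. [10], $x=x_P=1/(4r^2)$. It equals $1/4$ at $g=\infty$ and $1/8$ in the Potts CFT.

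The polarization is $P\propto\cos\phi$, and the energy is $\varepsilon\propto\cos2\phi$. The stripe order parameters $\sigma$ are the twist fields at $\phi=0$ and $\pi$. The spin flip $d_1$ acts as $-1$ on the twisted sector. The exchange $d_2$ of horizontal and vertical stripes acts as $\phi\to\phi+\pi$.

Lattice translations forbid operators of odd winding number, and a $90^\circ$ rotation is accompanied by $d_2$. An operator containing $e^{ip\phi}$ must therefore have spin $0$ mod $4$ for even $p$, and spin $2$ mod $4$ for odd $p$. Up to total derivatives, the perturbation is
$$
\delta\mathcal S=\int d^2w\left[t\cos2\phi+\frac{y_\perp}{2\pi}\cos4\phi+\lambda(O+\bar O)\right],\qquad O=\partial^2\phi\,\sin\phi. \tag{2}
$$
There is only one spin-2 operator at this level, because $O+(\partial\phi)^2\cos\phi$ is a total derivative. Its dimension is $2+x$. The other marginal coupling changes $x$, and we define it by
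$$x=\tfrac18\left(1+\tfrac12y_\parallel\right).$$
At $x=1/8$, all omitted operators have dimension at least $25/8$. The transition is at $t=0$.

On a cylinder rescaled to circumference $2\pi$, the first-order shift of a level of momentum $p$ is $p^2y_\parallel/16+y_\perp\langle\cos4\phi\rangle$. The first term is absent in the twisted sector. The expectation value $\langle\cos4\phi\rangle$ is $0$ for $P$, $1/2$ for $\varepsilon$, and $4^{-16x}=1/16$ for $\sigma$. Hence
$$
\Delta_P=\frac18+\frac{y_\parallel}{16},\qquad
\Delta_\sigma=\frac18+\frac{y_\perp}{16},\qquad
\Delta_\varepsilon=\frac12+\frac{y_\parallel+2y_\perp}{4}. \tag{3}
$$

The $S_4$ symmetry makes $P$ and the two twist fields a triplet, so it holds on the line $y_\parallel=y_\perp$. The couplings obey the Kosterlitz equations [19],
$$
\frac{dy_\perp}{d\ln L}=-y_\parallel y_\perp,\qquad \frac{dy_\parallel}{d\ln L}=-y_\perp^2. \tag{4}
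$$
The first coefficient follows from the dimension $16x=2+y_\parallel$ of $\cos4\phi$. The second is fixed by invariance of the $S_4$-symmetric line.

### C. Partition functions on the torus and the Klein bottle

Let a cylinder of circumference $L$ and length $\rho L$ make an angle $\theta$ with a lattice axis. The anisotropy then enters as $\lambda_L(e^{2i\theta}O+e^{-2i\theta}\bar O)$, with $\lambda_L=\lambda(2\pi/L)^x$.

The first-order shifts vanish in the untwisted sector. They are opposite at $\phi=0$ and $\pi$ and cancel in the traces. The leading effect is thus proportional to
$$
u=(\pi x\lambda_L)^2\propto L^{-2x},
$$
which is positive. Within the traces, each level acquires the effective shift
$$
\delta\Delta=\frac{k_\parallel y_\parallel+k_\perp y_\perp}{16}-u\,(A+B\cos4\theta). \tag{5}
$$

Appendix A gives $A$ and $B$ in closed form along the AT line. For the vacuum and the states $\cos p\phi$ with $p\geq2$,
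$$
A=N_p\,a_p^2,\qquad B=N_p\,b_p, \tag{6}
$$
where, with $\gamma(z)=\Gamma(z)/\Gamma(1-z)$ and $m_1=x(p^2-\frac14)/(1+x)$,
$$
\begin{aligned}
N_p&=\gamma\!\left(\tfrac x2+xp\right)\gamma\!\left(\tfrac x2-xp\right)\gamma(1-x),\\
a_p&=\frac1{12}+m_1,\qquad
b_p=\frac1{144}+m_1\frac{6+x}{3+x}\left(\frac{xp^2}{2+x}-\frac1{12}\right).
\end{aligned} \tag{7}
$$
The state $p=1$ has an additional exchange term. For the twist fields,
$$
A_\sigma=\frac{8}{16^{x}}\left[\frac{D+\pi\rho}{576}-\frac{x}{48(1-x^2)}\right],\qquad
B_\sigma=A_\sigma-\frac{3\cdot16^{-x}}{(1-x^2)(9-x^2)}. \tag{8}
$$
Here $D=2\psi(\frac12)-\psi(\frac{1-x}2)-\psi(\frac{1+x}2)$, with $\psi$ the digamma function. The term $\pi\rho$ accounts for the square of the first-order shift.

**Table I.** All levels with $\Delta<2$, for $x=1/8$ and $\rho=1$. A prime denotes one oscillator quantum. The labels $(k,\bar k)$ count twisted quanta of frequency $1/2$, and $n$ is the multiplicity.

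| State | $\Delta$ | $n$ | $k_\parallel$ | $k_\perp$ | $A$ | $B$ |
|---|---|---|---|---|---|---|
| $p=0$ | 0 | 1 | 0 | 0 | 0.09888 | 0.36784 |
| $p=1$ | 1/8 | 1 | 1 | 0 | −0.33147 | 0.14520 |
| $p=2$ | 1/2 | 1 | 4 | 8 | −0.5234 | −0.2744 |
| $p=3$ | 9/8 | 1 | 9 | 0 | −0.972 | −0.747 |
| $p=1'$ | 9/8 | 2 | 1 | 0 | 1.582 | 11.681 |
| $p=2'$ | 3/2 | 2 | 4 | 8 | 1.47 | −5.64 |
| $\sigma(0,0)$ | 1/8 | 2 | 0 | 1 | 0.01654 | −0.22332 |
| $\sigma(1,1)$ | 9/8 | 2 | 0 | 9 | 10.758 | 7.730 |
| $\sigma(2,0),\sigma(0,2)$ | 9/8 | 4 | 0 | 1 | 0.555 | 24.263 |

The partition functions of Ref. [10] are sums over these levels with weights $\pm n\,e^{-2\pi\rho\Delta}$. The subscripts p and a denote periodic and antiperiodic boundary conditions.

- $Z_{\rm pp}$ counts every state with a plus sign.
- $Z_{\rm pa}$ reverses the sign of the twisted states.
- $Z^{\mathcal K_A}_{\rm pa}$, the Klein bottle with axial reflection, has $\theta=0$. It keeps the left-right symmetric states with the signs of $Z_{\rm pa}$.
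- $Z^{\mathcal K_D}_{\rm pp}$, the Klein bottle with diagonal reflection, has $\theta=\pi/4$. It keeps the left-right symmetric untwisted states with sign $(-1)^p$.

The function $Z_{\rm aa}$ is treated in Appendix A 3. Writing $\Sigma$ for the weighted sum, we have
$$
\delta\ln Z=\frac{\pi\rho}{8}\,
\frac{-y_\parallel\Sigma k_\parallel-y_\perp\Sigma k_\perp+16u(\Sigma A+\Sigma B\cos4\theta)}{\Sigma1}. \tag{9}
$$

**Table II.** Weighted sums, with $\rho=1$ except in the last row.

| | $\Sigma1$ | $\Sigma k_\parallel$ | $\Sigma k_\perp$ | $\Sigma A$ | $\Sigma B$ |
|---|---|---|---|---|---|
| $Z_{\rm pp}$ | 2.4189 | 0.6388 | 1.2776 | −0.0375 | 0.3327 |
| $Z_{\rm pa}$ | 0.5849 | 0.6388 | −0.5836 | −0.1081 | 0.5484 |
| $Z_{\rm aa}$ | 0.4263 | 0.6388 | −0.1104 | −0.1829 | −0.5159 |
| $Z^{\mathcal K_A}_{\rm pa}$ | 0.5864 | 0.6365 | −0.5815 | −0.1091 | 0.6120 |
| $Z^{\mathcal K_D}_{\rm pp}$ | 0.5864 | −0.2907 | 0.3457 | 0.2282 | 0.2904 |
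| $Z_{\rm pp}$, $\rho=2$ | 1.6255 | 0.2154 | 0.4307 | 0.0487 | 0.3177 |

## III. Results

### A. Nature of the end point

The flow (4) conserves $y_\parallel^2-y_\perp^2$ and the sign of $y_\perp$. The region that flows to the AT line is $y_\parallel\ge|y_\perp|$, and it has two boundaries. For a boson on a circle, they are related by $\phi\to\phi+\pi/4$. In the orbifold they are inequivalent, because this shift moves the fixed points.

Just beyond either boundary, $|y_\perp|$ grows. The phases then follow from the minima of the potential in Eq. (2) [16,17]. In terms of $z=\cos2\phi\in[-1,1]$, this potential is $tz+y_\perp z^2/\pi$ up to a constant. The disordered phase is $z=-1$, and the stripe phase is $z=1$.

- For $y_\perp>0$, the potential is convex. Its minimum moves continuously with $t$, through a phase with $\langle P\rangle\ne0$ and unbroken spin flip. This is the familiar splitting of the AT line into two Ising lines [16].
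- For $y_\perp<0$, the potential is concave. Its minimum jumps at $t=0$, where the disordered state coexists with the four stripe states.

A direct first-order transition therefore requires $y_\perp<0$. Barring an accidental zero of $y_\perp$, the end point satisfies
$$
y_\parallel=-y_\perp>0. \tag{10}
$$
The $S_4$-symmetric point $g_S$ instead has $y_\parallel=y_\perp<0$. It is on a runaway trajectory, so $g_S<g^*$.

At $g^*$ the flow still reaches the Potts CFT, but along $y_\parallel=-y_\perp\simeq1/\ln L$. Equation (3) then gives
$$\Delta_\varepsilon\simeq\frac12-\frac1{4\ln L},\qquad \Delta_\sigma\simeq\frac18-\frac1{16\ln L}.$$
The response of an operator of running dimension $\Delta$ scales as $\exp\int(2-2\Delta)\,d\ln L$. The specific heat and the stripe susceptibility thus behave as
$$
C\sim L(\ln L)^{1/2},\qquad \chi_\sigma\sim L^{7/4}(\ln L)^{1/8}. \tag{11}
$$
On the other separatrix, the same calculation reproduces the known Potts forms $L(\ln L)^{-3/2}$ and $L^{7/4}(\ln L)^{-1/8}$ [20]. The Potts logarithms have been assumed for the present model, for example in Ref. [5].

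### B. Partition-function ratios

Each ratio $R$ is a twisted partition function divided by $Z_{\rm pp}$ of the same size and orientation. We also consider $X_1=Z_{\rm pp}(\rho=1)^2/Z_{\rm pp}(\rho=2)$. Equation (9) and Table II give the deviations from the Potts values:
$$
\begin{aligned}
\tfrac8\pi\,\delta\ln R_{\rm pa}&=-0.828\,y_\parallel+1.526\,y_\perp+(-2.71+12.80\cos4\theta)\,u,\\
\tfrac8\pi\,\delta\ln R_{\rm aa}&=-1.234\,y_\parallel+0.787\,y_\perp-(6.62+21.56\cos4\theta)\,u,\\
\tfrac8\pi\,\delta\ln R^{\mathcal K_A}_{\rm pa}&=-0.821\,y_\parallel+1.520\,y_\perp+11.77\,u,\\
\tfrac8\pi\,\delta\ln R^{\mathcal K_D}_{\rm pp}&=+0.760\,y_\parallel-0.061\,y_\perp+0.75\,u,\\
\tfrac8\pi\,\delta\ln X_1&=-0.263\,(y_\parallel+2y_\perp)-(1.46+1.85\cos4\theta)\,u .
\end{aligned} \tag{12}
$$
We estimate that levels with $\Delta\ge2$ change the coefficients of $u$ by about $0.1$ or less (Appendix A 3).

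Since $u>0$, Eq. (12) explains three observations of Ref. [10] without any fitting:

1. The torus aligned with the lattice has a larger $R_{\rm pa}$ than the rotated torus.
2. $R^{\mathcal K_A}_{\rm pa}$ decreases slowly with $L$.
3. The orientation average $\bar R_{\rm pa}$ and the ratio $R^{\mathcal K_D}_{\rm pp}$ drift much less. Their amplitudes are smaller than that of $R^{\mathcal K_A}_{\rm pa}$ by factors of about 4 and 16.

Averaging over orientations removes only the $\cos4\theta$ term, so the averaged ratios remain biased.

The two Klein-bottle ratios cross at
$$
y_\parallel=y_\perp+6.97\,u. \tag{13}
$$
As $u$ decays, the crossing moves toward $g_S$, provided $L$ stays below the very long correlation length there. It passes through $g^*$ on the way and is therefore not an upper bound in general.

Equation (12) also supplies a replacement. The combination
$$
W=R^{\mathcal K_D}_{\rm pp}\,\bar R_{\rm pa}^{\,0.336}\,\big(R^{\mathcal K_A}_{\rm pa}\big)^{0.013}
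\quad\text{satisfies}\quad
\tfrac8\pi\,\delta\ln W=0.471\,(y_\parallel+y_\perp). \tag{14}
$$
It takes its Potts value on the separatrix (10), with no term linear in $1/\ln L$ or in $u$.

### C. Location of the end point

Most crossing points in Ref. [10] use plateau averages over $2^8\le L\le2^{15}$. The mean of $L^{-1/4}$ over these sizes is $0.146$, to within 1% for each ratio. We write
$$
y_\parallel=\kappa(g-g_0),\qquad y_\perp=\kappa Y,\qquad u=\kappa U\,\frac{L^{-1/4}}{0.146},
$$
with $\kappa>0$. The running of $y_\parallel$ and $y_\perp$, and the dependence of $y_\perp$ and $u$ on $g$, are of second order in the small couplings.

The slope $\kappa$ drops out of all crossing conditions. By Eq. (12), each crossing point has the form
$$
g_{\rm cross}=g_0+\alpha Y+\beta U,\qquad\text{whereas}\qquad g^*=g_0+|Y|. \tag{15}
$$
Table III lists the coefficients. We take the plateaus of $R_{\rm aa}$ and $X_1$ to be averaged over both orientations.

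**Table III.** Crossing points reported in Ref. [10], compared with Eq. (15). A single ratio is crossed with its Potts value. The first three rows fix the parameters. The last column is the $g^*$ obtained from rows 1, 2, and the given row.

| Crossing | $\alpha$ | $\beta$ | Reported | Eq. (15) | $g^*$ |
|---|---|---|---|---|---|
| $R^{\mathcal K_D}_{\rm pp}$, plateau | 0.081 | −0.99 | 0.646 | input | |
| $\bar R_{\rm pa}$, plateau | 1.843 | −3.27 | 0.639 | input | |
| Two Klein bottles, plateaus | 1 | 6.97 | 0.660 | input | 0.6495 |
| $R_{\rm aa}$, plateau | 0.638 | −5.36 | 0.637 | 0.637 | 0.6495 |
| Aligned $R_{\rm pa}$, $L=2^7$ | 1.843 | 24.8 | 0.70 | 0.693 | 0.6494 |
| Aligned $R_{\rm pa}$, $L=2^{10}$ | 1.843 | 14.8 | 0.675 | 0.674 | 0.6495 |
| Aligned $R_{\rm pa}$, $L=2^{15}$ | 1.843 | 6.2 | 0.652 | 0.657 | 0.6497 |
| Two Klein bottles, $\mathcal K_A$ at $2^{15}$ | 1 | 3.3 | 0.650 | 0.653 | 0.6497 |
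| Two Klein bottles, $\mathcal K_A$ at $2^{17}$ | 1 | 2.2 | 0.647 | 0.651 | 0.6499 |
| $X_1$, plateau | −2 | −5.53 | 0.628 | 0.640 | 0.6503 |

Let $g_D$ and $g_{\rm pa}$ be the crossings in the first two rows. The first row alone gives
$$
g^*=g_D+\big(|Y|-0.081\,Y\big)+0.99\,U>g_D. \tag{16}
$$
At this order, the lower bound thus rises from $0.639$ to $0.646$, whatever the sign of $y_\perp$.

The first three rows give
$$
g_0=0.6480,\qquad Y=-0.0015,\qquad U=0.00193,
$$
so that $g^*=0.6495$ and $g_S\approx0.647$. Both $U$ and $Y$ have the signs required by the theory, although the data alone only marginally resolve the sign of $Y$.

The next three rows are then reproduced without further input, including a shift of about $0.05$ at $L=2^7$. The rows with $L\ge2^{15}$ lie $0.003$–$0.005$ below the prediction. They are the most exposed to the truncation of the tensor network, and the Klein-bottle crossing does rise with the bond dimension $\chi$ [10]. We cannot establish that this explains the whole difference. The largest discrepancy, $0.012$, is for $X_1$. This quantity is three times less sensitive to $g$ than $R_{\rm pa}$, so neglected terms are amplified.

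These discrepancies have little effect on $g^*$. For $Y<0$, the first two rows give
$$
g^*=g_D+0.61\,(g_D-g_{\rm pa})-0.41\,U, \tag{17}
$$
in which the last term is below $10^{-3}$. Every choice of the third input in Table III gives $0.6494\le g^*\le0.6503$.

The result also does not rest on either of the first two rows. Replacing row 1 by row 4 gives $0.6500$, and replacing row 2 by row 4 gives $0.6492$.

We consider three sources of error:

- **Rounding.** The three-digit inputs change Eq. (17) by at most about $0.001$.
- **Bond dimension.** The crossings at $\chi=128$ are $g_D=0.646$ and $g_{\rm pa}=0.638$ [10]. They give $0.6501$, compared with $0.6495$ at $\chi=192$. We assign $0.001$.
- **Higher orders.** We assign $0.001$, from the spread among the choices of input.

The estimate decreases with $\chi$ and is limited from below by $g_0\approx0.648$. Adding the errors in quadrature, we conclude
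$$
\boxed{g^*=0.649(2).} \tag{18}
$$

## IV. Summary and Discussion

We have derived the leading corrections to the torus and Klein-bottle ratios near the end of the AT line. They show that the bracket $0.639\lesssim g^*\lesssim0.650$ results from two calculable biases. Its lower end is pushed down by both the anisotropy and the marginal coupling $y_\perp$. Its upper end is close to $g^*$ because these two effects nearly cancel in the Klein-bottle crossing at $L=2^{15}$. Removing them gives Eq. (18).

We have also shown that the end point and the $S_4$-symmetric point are distinct. The argument applies whenever an AT line loses stability at the Potts CFT and continues as a first-order line.

In this model the two points are close. For an order of magnitude, we can extrapolate the large-$g$ amplitude of Appendix B to $g^*$. This gives a plateau average $u\approx0.02$, and hence $\kappa\approx10$ and $|y_\perp|\sim10^{-2}$. These values support the linear treatment. They also suggest that the asymptotic logarithms in Eq. (11) are invisible at accessible sizes.

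Our derivation uses conformal perturbation theory and assumes the scenario of Sec. II A. It is not a rigorous result about the lattice model, and it does not exclude the extremely weak first-order transition proposed in Ref. [8]. The error in Eq. (18) is an estimate, since terms of order $u^2$ and $uy$ were not calculated. Evaluating $W$ from unrounded data at each $L$ would test the result directly.

## Appendix A: Second-order level shifts

For the perturbation $V=\lambda_L(e^{2i\theta}O+e^{-2i\theta}\bar O)$, the second-order shift is $-\pi\int d^2w\,\langle V(w)V(0)\rangle_c$. Terms in $\sin4\theta$ cancel between mirror-image states. Therefore
$$
A=\frac{2}{\pi x^2}\int d^2w\,\langle O(w)\bar O(0)\rangle_c,\qquad
B=\frac1{\pi x^2}\int d^2w\,\langle O(w)O(0)+\bar O(w)\bar O(0)\rangle_c. \tag{A1}
$$

We define the integrals by analytic continuation. At large distance, this reproduces the usual energy denominators. At short distance, it drops power divergences, which only renormalize the bulk couplings. No logarithm occurs for $0<x\le1/4$.

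Let $G(w)$ be the propagator and $G_r=G+x\ln|w|^2$ its regular part. Define
$$D_\mp=\partial^2G(w)\mp\partial^2G_r(0).$$
Wick's theorem gives
$$
\begin{aligned}
\langle\partial^2\phi\,e^{i\phi}(w)\;\bar\partial^2\phi\,e^{\mp i\phi}(0)\rangle&=\pm|D_\mp|^2\,e^{\pm G-G_r(0)},\\
\langle\partial^2\phi\,e^{i\phi}(w)\;\partial^2\phi\,e^{\mp i\phi}(0)\rangle&=(\pm D_\mp^2+\partial^4G)\,e^{\pm G-G_r(0)}.
\end{aligned} \tag{A2}
$$
These terms and their charge conjugates enter $\sin\phi(w)\sin\phi(0)$ with coefficient $\pm1/4$. We call the upper sign the direct term and the lower sign the exchange term.

Excited states are handled by a generating function. A mean occupation $\nu$ of a left-moving mode of frequency $\omega$ adds $(2x\nu/\omega)\cosh\omega w$ to $G$. The state with exactly $k$ quanta follows from the replacement $\nu^j\to\binom kj$. Indeed, $\langle a^{\dagger j}a^j\rangle$ equals $j!\,\nu^j$ in the Gaussian state and $j!\binom kj$ in the number state.

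### 1. Untwisted sector

With $K=1/[4\sinh^2(w/2)]$, we have
$$G=x\ln|K|,\qquad D_\mp=x\left(K\pm\tfrac1{12}\right),\qquad \partial^4G=x(6K^2+K).$$
For momentum $p$, the direct term has weight $|\mu|^2$, where $\mu=K^{x/2}e^{xpw}$. The substitution $z=e^w$ gives the complex beta integral [21],
$$
\frac1\pi\int d^2w\,|\mu|^2=\frac1\pi\int d^2z\,|z|^{x+2xp-2}|1-z|^{-2x}=N_p .
$$

We drop the total derivatives $\partial(K^n\mu)$ and $\partial[\coth(w/2)K^n\mu]$. This reduces $K^n\mu$ to $m_n\mu$, where
$$
m_0=1,\qquad\frac{m_{n+1}}{m_n}=\frac{x^2p^2-(n+x/2)^2}{(2n+x)(2n+1+x)}. \tag{A3}
$$
The antiholomorphic factor reduces independently. We write $\langle K^n\rangle=m_n$ and extend this notation linearly.

The exchange term contributes only when it connects $p=1$ with $p=-1$. Its weight and moments are those of $p=0$ with $x\to-x$, and it has an extra factor $1/2$.

To treat both terms together, set
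$$
\xi=\pm x,\qquad f=K\pm\tfrac1{12},\qquad E=f^2+(6K^2+K)/\xi .
$$
Let $M=1/K$ for the direct term and $M=1/K+4$ for the exchange term.

Without oscillator quanta, Eqs. (A1) and (A2) give $A=Na^2$ and $B=Nb$, with $a=\langle f\rangle$ and $b=\langle E\rangle$. Inserting $m_1$ and $m_2$ yields Eqs. (6) and (7).

With one quantum, the generating function gives
$$
\begin{gathered}
A=Na'a,\qquad B=\tfrac12N(b'+n'b),\\
n'=\langle1+\xi M\rangle,\qquad a'=\langle f(1+\xi M)+M\rangle,\\
b'=\langle E(1+\xi M)+2fM+(K^{-1}+2)/\xi\rangle .
\end{gathered} \tag{A4}
$$
At $x=1/8$, the values are as follows.

| Term | $N$ | $a$ | $b$ | $a'$ | $b'$ | $n'$ |
|---|---|---|---|---|---|---|
| $p=0$ | 32.038 | 1/18 | 0.011481 | −1.70556 | 3.61611 | 0.76667 |
| $p=1$ | −10.628 | 1/6 | 0.002941 | −1.62858 | 4.01218 | 0.76244 |
| $p=2$ | −2.0936 | 1/2 | 0.131046 | −1.40550 | 5.29074 | 0.74880 |
| $p=3$ | −0.8719 | 19/18 | 0.856971 | | | |
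| exchange | −15.981 | −1/21 | −0.011042 | 1.71149 | 4.14014 | 0.76471 |

The exchange term is added for $|1\rangle+|{-1}\rangle$ and subtracted for $a_{-1}(|1\rangle-|{-1}\rangle)$.

The operator $\cos4\phi$ has a diagonal element only for $p=2$. It equals $1/2$ for the primary state and $-(1-16x)/2=1/2$ for the state $2'$. This completes the untwisted part of Table I.

### 2. Twisted sector

Here $G=-x\ln|\tanh(w/4)|^2$ and $G_r(0)=x\ln16$. Define
$$
c=\cosh\frac w2,\qquad s=\frac1{2\sinh(w/2)},\qquad F=cs^2,\qquad \mu=\left(\tanh\frac w4\right)^{-x}.
$$
Then $D_\mp=x(F\mp\frac1{24})$. The shift $w\to w+2\pi i$ maps the direct term to the exchange term. It therefore suffices to integrate the direct term over a doubled cylinder.

For $\operatorname{Re}w>0$, expand a holomorphic factor as $h\mu=\sum_jh_je^{-jw/2}$. The connected integral of $h\bar h|\mu|^2$ is $8\pi(h,\bar h)$, where
$$(h,\bar h)=\sum_{j\ne0}\frac{h_j\bar h_j}{j}.$$
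The substitution $z=\tanh^2(w/4)$ gives
$$
(1,1)=\frac1\pi\int d^2z\,\frac{|z|^{-x}-1}{|z|\,|1-z|^2}=D,
$$
by a limit of the same beta integral. At $x=1/8$, $D=0.06673$.

Now write $h\mu=h_0\mu+\partial H$, and let $\tilde h=H_0/2$ be half the constant term of $H$. The sum $\sum_jH_j\bar h_j$ vanishes, since it is the integral of an odd function over the circle $\operatorname{Re}w=0$. Hence
$$
(h,\bar h)=D\,h_0\bar h_0+\tilde h\,\bar h_0+h_0\,\tilde{\bar h}. \tag{A5}
$$
The omitted term $j=0$ is the square of the first-order matrix element. It contributes $\frac12(2\pi\rho\,\delta\Delta^{(1)})^2$ to the relative weight of the level. We include it by replacing $D$ with $D+\pi\rho$.

Let $[h]=(h_0,\tilde h)$. We use $\partial\mu=-xs\mu$ and choose $H/\mu$ in turn as $\sinh\frac w2$, $c\sinh\frac w2$, $s$, $\coth\frac w2$, $s^3$, and $sF$. This gives
$$
\begin{gathered}
{}[1]=(1,0),\qquad[c]=(x,x),\qquad[c^2]=\left(\tfrac{1+x^2}2,\tfrac{3x^2}4\right),\\
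[F]=\left(0,\tfrac{x}{4(1-x^2)}\right),\qquad[s^2]=\left(0,\tfrac{-1}{4(1-x^2)}\right),\\
[F^2]=\left(0,\tfrac{-(3-x^2)}{16(1-x^2)(9-x^2)}\right),\qquad
[Fs^2]=\left(0,\tfrac{-x}{8(1-x^2)(9-x^2)}\right).
\end{gathered} \tag{A6}
$$
All other products needed reduce to these through $cs^2=F$, $cF=s^2+\frac14$, and $\partial^2F=6Fs^2+\frac14F$.

Put $Q=c-1$ and $f=F-\frac1{24}$. The holomorphic factors with zero, one, and two insertions of $\partial^2\phi$ are
$$
\mathsf n=e^{4x\nu Q},\qquad
\mathsf a=(f+\nu Q)\,\mathsf n,\qquad
\mathsf b=\left[(f+\nu Q)^2+\frac{\partial^2F+\nu c/4}{x}\right]\mathsf n .
$$
After the replacement $\nu^j\to\binom kj$, the shifts of $\sigma(k,\bar k)$ are
$$
A=\frac8{16^x}(\mathsf a_k,\mathsf a_{\bar k}),\qquad
B=\frac4{16^x}\big[(\mathsf b_k,\mathsf n_{\bar k})+(\mathsf n_k,\mathsf b_{\bar k})\big]. \tag{A7}
$$
The case $k=\bar k=0$ is Eq. (8). At $x=1/8$, the entries are as follows.

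| $k$ | $[\mathsf n_k]$ | $[\mathsf a_k]$ | $[\mathsf b_k]$ |
|---|---|---|---|
| 0 | (1, 0) | (−0.04167, 0.03175) | (0.001736, −0.04505) |
| 1 | (0.5625, 0.0625) | (−0.77344, 0.01128) | (1.06348, −1.10073) |
| 2 | (0.28223, 0.09521) | (−0.94145, −0.05174) | (3.14046, −1.48628) |

The same generating function gives $\langle\cos4\phi\rangle=L_k(4)L_{\bar k}(4)/16$, where $L_k$ is the Laguerre polynomial. This completes Table I.

### 3. Doubly antiperiodic torus and a modular check

$Z_{\rm pp}$ is half the sum of the four boson partition functions with periodic or antiperiodic $\phi$. In $Z_{\rm aa}$, the two terms that are antiperiodic in exactly one direction change sign. They are equal on a square torus, so
$$Z_{\rm aa}=Z_{\rm pp}-2Z_I.$$
Here $Z_I$ is the untwisted trace with $\phi\to-\phi$ inserted.

Only $p=0$ and the terms connecting $p$ with $-p$ contribute to $Z_I$. With $q=e^{-2\pi}$,
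$$
\begin{gathered}
\Sigma1=1-2q,\qquad\Sigma k_\parallel=0,\qquad\Sigma k_\perp=16q^{1/2}+32q^{3/2},\\
\Sigma A=A_0-2qA_0'+2q^{1/8}A_{\rm ex}-4q^{9/8}A'_{\rm ex}=0.07274 .
\end{gathered}
$$
The same expression for $B$ gives $\Sigma B=0.42432$.

As a check, $Z_{\rm pp}$ must be symmetric under exchange of its two sides. At fixed area $u\propto\rho^x$, so
$$
\rho^{1+x}\sum n\,e^{-2\pi\rho(\Delta-1/12)}A(\rho)
$$
must be stationary at $\rho=1$, and likewise for $B$. This condition links the two sectors, which were calculated separately.

In units of $e^{\pi/6}$, the vacuum alone contributes $0.163$ to the derivative for $A$ and $0.606$ for $B$. Including all of Table I reduces these to $0.006$ and $0.030$. Levels with $\Delta\ge2$ enter the derivative with a factor of magnitude about $11$ or more. The residuals thus correspond to omitted terms of about $0.0006$ in $\Sigma A$ and $0.003$ in $\Sigma B$.

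## Appendix B: Large-$g$ limit

At $J_1=0$, the staggered spins on the two sublattices form independent Ising models with spacing $\sqrt2$. The critical correlation is $0.70338\,(R/\sqrt2)^{-1/4}$ at distance $R$ [22]. The lattice spins are therefore $\mathcal A\sigma_1$ and $\mathcal A\sigma_2$, with $\mathcal A^2=0.7670$.

Horizontal and vertical $J_1$ bonds couple the staggered spins with opposite signs. A gradient expansion, as in Ref. [11], gives
$$
\delta\mathcal S=-\frac{J_1}{T}\mathcal A^2\int d^2w\;\sigma_1(\partial^2+\bar\partial^2)\sigma_2 .
$$
The Ising null vector is $\partial^2\sigma=\frac34L_{-2}\sigma$. Up to total derivatives,
$$\sigma_1\partial^2\sigma_2=\tfrac38L_{-2}(\sigma_1\sigma_2),\qquad L_{-2}\cos\phi=\left(\tfrac1{2x}-1\right)O.$$
With $\sigma_1\sigma_2=\sqrt2\cos\phi$ and $x=1/4$, we obtain
$$\lambda=-0.4068\,J_1/T,\qquad u=0.102\,(J_1/T)^2(2\pi/L)^{2x}.$$

The vacuum shift (6) then gives the effective central charge on a cylinder,
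$$
c_{\rm eff}=1+12u(A_0+B_0\cos4\theta)=1+(0.055+0.742\cos4\theta)\frac{(J_1/T)^2}{\sqrt L}. \tag{B1}
$$
For $\theta=0$ and $J_1/T\simeq0.4407/g$, this is $c_{\rm eff}-1=0.155\,g^{-2}L^{-1/2}$.

Reference [11] found $c>1$ from transfer matrices with $L\le22$. The comparison is as follows.

| $g$ | $c-1$, Ref. [11] | Eq. (B1), $10\le L\le22$ |
|---|---|---|
| 10 | 0.0000(4) | 0.0003–0.0005 |
| 2.5 | 0.0062(4) | 0.0053–0.0078 |
| 1.5 | 0.0206(2) | 0.015–0.022 |

The published values are fits over several widths, so the comparison is only semiquantitative. It nevertheless confirms the sign and size of the correction with no adjustable parameter.
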